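\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\Rbb{\mathbb{R}}
\def\Fc{\mathcal{F}}
\def\Pc{\mathcal{P}}
\def\<{\langle}
\def\>{\rangle}

\title{A Short Proof of the Characterization of H\"older Scores
by Affine Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A score for probabilistic forecasts should rank them in the same way whatever
the units of measurement. Kanamori and Fujisawa showed that, among regular
composite scores built from two integrals, affine invariance of the divergence
leaves only the H\"older scores, up to an increasing transformation. We give a
short proof of their theorem. Comparing each forecast with the uniform one
removes the entropy from the invariance identity, and shows that a dilation of
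the data acts on the score by an affine map. Tests on step functions then
reduce the classification to Cauchy's equation
$\lambda(xy)=\lambda(x)\lambda(y)$. The proof needs no partial differential
equation, no implicit function theorem and no second derivative.
\end{abstract}
keywords: composite score; divergence; H\"older score; affine invariance;
functional equation.

\section{Introduction}

Probabilistic forecasts are compared by means of scores, and minimizing an
empirical score over a model is a standard method of estimation. The method is
justified when the score is proper, that is, when the true distribution has the
least expected loss. Proper scores correspond to convex functionals and their
Bregman divergences \cite{GR,HB}. There are therefore very many of them, and a
further principle is needed to make a choice.

One such principle is that the units of measurement should not matter. It often
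singles out powers and logarithms, as it does for quasi-arithmetic means
\cite[Theorem~84]{HLP} and for Bregman distances on finite spaces
\cite{Csiszar}. Kanamori and Fujisawa \cite{KF} applied it to composite scores,
which may depend nonlinearly on the true density. Their main theorem says that
a regular score of the form $\psi(\int fU(g),\int V(g))$ with an affine
invariant divergence is equivalent to a H\"older score. Up to equivalence, this
family contains the Kullback--Leibler score, the density power score
\cite{BHHJ} and the pseudospherical score, which underlies the robust
$\gamma$-estimator \cite{FE}. A variant on compact domains admits negative
powers \cite{Kanamori}. Kobayashi \cite{Kobayashi} and Hino \cite{Hino} apply
the theorem without reproving it. Kobayashi also determines, through Cauchy's
equations, the affine invariant members of the functional density power family
of \cite{RPKB}, in which the power integrals are prescribed and the score is a
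sum of functions of them.

This paper gives a simpler proof of the whole characterization, namely
Theorems~3 and~4 of \cite{KF}. Its starting point is that the uniform forecast
on a cube receives the same score under every distribution on that cube. In the
language of decision theory it is an equalizer rule; see \cite{GD}. A single
subtraction then turns the invariance of the divergence into the identity
\[
 S(p_t,q_t)=k(t)S(p,q)+b(t)
\]
for the score, where $p_t,q_t$ are dilations of $p,q$ and $p$ is supported in
the cube. The forms of both $U$ and $\psi$ are read off from this identity.
Statement numbers and comparisons below refer to the preprint version of
\cite{KF}. Its journal version and \cite{Kanamori} are cited as described in
\cite{Hino,Kobayashi}.

Sections~\ref{sec:scores} and~\ref{sec:holder} recall composite scores and
H\"older scores. Section~\ref{sec:affine} states the characterization.
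Section~\ref{sec:comparison} compares the two proofs and identifies what is
borrowed, and Section~\ref{sec:conclusion} concludes. The complete proof is in
Appendix~\ref{app}.

\section{Composite Scores and Their Divergences}
\label{sec:scores}

We first fix the notation. The sample space is $\Rbb^d$ with Lebesgue measure
$m$, and $\<f\>=\int f\,dm$. Put $\Rbb_+=[0,\infty)$. Let $L_0^+$ consist of
the non-negative measurable functions that are not almost everywhere zero, and
let $L_\alpha^+=\{f\in L_0^+\mid\<f^\alpha\><\infty\}$ for $\alpha\ge1$. Given
$\Fc\subset L_0^+$, write $\Pc=\{p\in\Fc\mid\<p\>=1\}$. The indicator of a set
$A$ is $1_A$. Throughout, $Q=(0,1)^d$, and $u=1_Q$ is the uniform density on
$Q$. The partial derivatives of $\psi(x,y)$ are $\psi_1$ and $\psi_2$. All
definitions in this paper come from \cite{KF}.

\begin{definition}[composite score; divergence]
Let $\Fc\subset L_0^+$ be convex. A composite score is a function
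$S:\Fc\times\Fc\to\Rbb$ of the form $S(f,g)=T(\<fS_0(\cdot,g)\>,g)$ whose
divergence
\[
 D(f,g)=S(f,g)-S(f,f)
\]
satisfies $D(f,g)\ge0$ for all $f,g\in\Fc$, and $D(p,q)>0$ whenever
$p,q\in\Pc$ differ on a set of positive measure.
\end{definition}

An increasing transformation of a score does not change its minimizers, so
scores are classified up to such transformations.

\begin{definition}[equivalence in probability]
A composite score $S$ is equivalent in probability to a composite score $H$ if
$S(p,q)=\xi(H(p,q))$ on $\Pc\times\Pc$ for some strictly increasing
$\xi:\Rbb\to\Rbb$.
\end{definition}

\section{H\"older scores}
\label{sec:holder}

\begin{definition}[H\"older score]
Let $\gamma>0$, and let $\phi:\Rbb_+\to\Rbb$ satisfy
\begin{equation}
 \phi(1)=-1,\qquad \phi(z)\ge-z^{1+\gamma}\quad(z\ge0).
 \label{eq:phi}
\end{equation}
The corresponding H\"older score on $\Fc=L_{1+\gamma}^+$ is
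\[
 H(f,g)=\<g^{1+\gamma}\>\,
 \phi\!\left(\frac{\<fg^\gamma\>}{\<g^{1+\gamma}\>}\right).
\]
The H\"older score with $\gamma=0$ is the Kullback--Leibler (KL) score
$H(f,g)=\<g-f\log g\>$. Its domain may be any convex $\Fc\subset L_1^+$ on
which all the products $f\log g$ are integrable.
\end{definition}

These are composite scores \cite[Theorem~1]{KF}. For $\gamma=0$ this is Gibbs'
inequality. For $\gamma>0$, \eqref{eq:phi} and H\"older's inequality give
\[
 H(f,g)\ge-\frac{\<fg^\gamma\>^{1+\gamma}}{\<g^{1+\gamma}\>^{\gamma}}
 \ge-\<f^{1+\gamma}\>=H(f,f),
\]
and equality forces $f$ and $g$ to be proportional.

\section{Characterization by affine invariance}
\label{sec:affine}

Let $\sigma$ be an invertible $d\times d$ matrix and let $\mu\in\Rbb^d$. If
$\omega$ has density $p$, then $\sigma^{-1}(\omega-\mu)$ has density
$p_{\sigma,\mu}(\omega)=|\det\sigma|\,p(\sigma\omega+\mu)$.

\begin{definition}[affine invariance]
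A composite score is affine invariant if, for every $(\sigma,\mu)$, there is a
number $h(\sigma,\mu)>0$ such that
\begin{equation}
 h(\sigma,\mu)D(p_{\sigma,\mu},q_{\sigma,\mu})=D(p,q)
 \qquad\text{for all }p,q\in\Pc.
 \label{eq:inv}
\end{equation}
\end{definition}

A change of variables shows that H\"older scores have this property, with
$h=|\det\sigma|^{-\gamma}$. The converse holds under the following
assumptions.

\begin{assumption}[the domain]
\label{as:F}
The set $\Fc$ contains every measurable function that vanishes outside $Q$ and
lies between two positive constants on $Q$.
\end{assumption}

\begin{assumption}[the score]
\label{as:S}
There are functions $U,V:\Rbb_+\to\Rbb$, and a real function $\psi$ on a subset
of $\Rbb^2$, with the following properties.
\begin{description}
\item[(a)] For all $f,g\in\Fc$, both $fU(g)$ and $V(g)$ are integrable, and
\begin{equation}
 S(f,g)=\psi\big(\<fU(g)\>,\<V(g)\>\big).
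 \label{eq:form}
\end{equation}
\item[(b)] On $(0,\infty)$, both $U$ and $V$ are $C^1$ and non-constant. As
$z\searrow0$, $V(z)$ tends to $V(0)=0$ and $V'(z)$ has a finite limit.
\item[(c)] The function $\psi$ is $C^1$ on an open neighbourhood $N$ of the
point $(U(1),V(1))$, and its gradient at that point is non-zero.
\end{description}
\end{assumption}

The hypotheses of \cite{KF} imply these. There, $U$ and $V$ are $C^2$, the
function $\psi$ is $C^2$ near every point $(\<fU(g)\>,\<V(g)\>)$, and its
gradient is non-zero near every such point with $f=g$. Condition~(c) retains
only the point given by $f=g=u$. As in the proofs of \cite{KF}, the set $\Fc$
need not be closed under affine maps. The left side of \eqref{eq:inv} is
computed from \eqref{eq:form}, and invariance includes the requirement that it
be defined.

The first theorem identifies the integrands, and the second identifies the
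score.

\begin{theorem}[{\cite[Theorem~3]{KF}}]
\label{thm:UV}
Let $S$ be an affine invariant composite score satisfying
Assumptions~\ref{as:F} and~\ref{as:S}. Then, on $(0,\infty)$ and up to a
non-zero constant factor in each of $U$ and $V$, either
\[
 U(z)=z^\gamma+c,\quad V(z)=z^{1+\gamma}
 \qquad\text{or}\qquad
 U(z)=-\log z+c,\quad V(z)=z,
\]
where $\gamma>0$ and $c\in\Rbb$.
\end{theorem}

See Appendix~\ref{app:UV} for the proof. The two constant factors can be
absorbed into $\psi$.

\begin{theorem}[{\cite[Theorem~4]{KF}}]
\label{thm:psi}
Let $S$ be as in Theorem~\ref{thm:UV}.
\begin{enumerate}
\item If $U(z)=-\log z+c$ and $V(z)=z$, then $S$ is equivalent in probability
to the KL score.
\item If $U(z)=z^\gamma+c$, $V(z)=z^{1+\gamma}$ and $\Fc=L_{1+\gamma}^+$ with
$\gamma>0$, then $S$ is equivalent in probability to a H\"older score with
parameter $\gamma$.
\end{enumerate}
\end{theorem}

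See Appendix~\ref{app:psi} for the proof. In the first case it is understood,
as in \cite{KF}, that the KL score is defined on $\Fc$, so that $f\log g$ is
integrable for $f,g\in\Fc$.

\begin{remark}
Theorem~\ref{thm:UV} does not mention $U(0)$, which has no effect on $S$ when
all members of $\Fc$ have the same support. In the power case with
$\Fc=L_{1+\gamma}^+$, the formula for $U$ automatically holds at $0$ as well.
Indeed, take a non-integrable $f\in\Fc$. Integrability of $fU(f)$ forces $c=0$,
and integrability of $fU(u)$ forces $U(0)=0$.
\end{remark}

\section{Comparison with the original proof}
\label{sec:comparison}

To find $U$, Kanamori and Fujisawa show that $h$ is differentiable. They then
take a mixed second derivative of \eqref{eq:inv}, with respect to the scale and
to an arbitrary bounded perturbation of $u$, and obtain a differential equation
by a variational argument. Here every integral in this step is a sum of two
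terms, and nothing is differentiated with respect to the scale. No regularity
of $h$ is needed, and all dimensions are treated at once.

The larger saving concerns $\psi$. In \cite[Lemma~2]{KF}, the implicit function
theorem is invoked to make three integrals independent. This leads to an Euler
partial differential equation, which is solved in polar coordinates and has a
power branch and a logarithmic branch. A further lemma \cite[Lemma~3]{KF}
excludes degenerate parameters and determines the signs one at a time. Here the
third integral, $\<p^{1+\gamma}\>$, cancels at the outset. The entropy is seen
to be monotone and bounded above before any equation is solved, and subtracting
its supremum makes $\psi$ homogeneous. Thus the logarithmic branch never
appears, the signs are automatic, and the formula holds on the whole quadrant.
This part uses no continuity or differentiability of $\psi$.

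Several ingredients are taken from \cite{KF}: the first-order condition on
two-valued functions that links $V'$ to $zU'$, the choice of $u$ as base point,
the tests with disjoint supports and with $g=f/z$, and the final signed power.
The equalizer property of $u$ also occurs there in the power case, where it
serves to exclude degenerate parameters. Varying a function on a set of small
measure is the familiar needle variation. Reducing an affine transformation law
to Cauchy's equation is classical \cite{Aczel,HLP}, and its closest use is in
\cite{Kobayashi}. What the present proof adds is Lemma~\ref{lem:key}, used for
both $U$ and $\psi$, and the normalization by the supremum of the entropy.

\section{Conclusion}
\label{sec:conclusion}

The characterization of H\"older scores follows from one subtraction, tests on
step functions and Cauchy's equation. Smoothness of $\psi$ is needed only to
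first order and only near one point. The argument for Lemma~\ref{lem:key}
applies equally to any score of the form $T(\<fU(g)\>,g)$. It may therefore
help with the problem, raised in \cite{KF}, of classifying affine invariant
scores beyond the form \eqref{eq:form}.

\appendix

\section{Proof of the characterization}
\label{app}

Besides elementary calculus, we use only the solution of Cauchy's equation
\cite[Section~2.1]{Aczel}:
\begin{quote}
(C)\ \ If $\lambda:(0,\infty)\to\Rbb$ is continuous or monotone,
$\lambda(1)=1$ and $\lambda(xy)=\lambda(x)\lambda(y)$ for all $x,y>0$, then
$\lambda(x)=x^s$ for some $s\in\Rbb$.
\end{quote}

\subsection{Dilations of the score}

For $t>0$, put $p_t(\omega)=t\,p(t^{1/d}\omega)$ and
$k(t)=1/h(t^{1/d}I,0)>0$. Then \eqref{eq:inv} reads $D(p_t,q_t)=k(t)D(p,q)$,
and a change of variables gives
\begin{equation}
 S(p_t,q_t)=\psi\big(\<pU(tq)\>,\,\<V(tq)\>/t\big).
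 \label{eq:dil}
\end{equation}
Write $w_t=(U(t),V(t)/t)$.

\begin{lemma}
\label{lem:key}
For each $t>0$ there is a number $b(t)$ such that
\[
 S(p_t,q_t)=k(t)S(p,q)+b(t)
\]
for all $p,q\in\Pc$ with $p=0$ outside $Q$.
\end{lemma}

\begin{proof}
Subtracting the invariance identities for $(p,q)$ and $(p,u)$ gives
\[
 S(p_t,q_t)-S(p_t,u_t)=k(t)\{S(p,q)-S(p,u)\}.
\]
By \eqref{eq:dil}, $S(p_t,u_t)=\psi(w_t)$ and $S(p,u)=\psi(w_1)$, and neither
depends on $p$.
\end{proof}

\subsection{The integrands $U$ and $V$}
\label{app:UV}

\begin{proof}[Proof of Theorem~\ref{thm:UV}]
Let $(\alpha,\beta)\ne(0,0)$ be the gradient of $\psi$ at $w_1$. For
$0<\varepsilon<1$, choose $A\subset Q$ with $m(A)=\varepsilon$, and write
$[x,y]=x1_A+y1_{Q\setminus A}$. This function belongs to $\Fc$ when $x,y>0$.

\emph{Step 1: the relation between $U$ and $V$.} Fix $z>0$. The function
\[
 y\mapsto S([z,1],[y,1])
 =\psi\big(\varepsilon zU(y)+(1-\varepsilon)U(1),\
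           \varepsilon V(y)+(1-\varepsilon)V(1)\big)
\]
has a minimum at $y=z$, where the argument of $\psi$ lies in $N$ if
$\varepsilon$ is small. Set the derivative equal to zero, divide by
$\varepsilon$ and let $\varepsilon\to0$. This gives
\begin{equation}
 \alpha zU'(z)+\beta V'(z)=0\qquad(z>0).
 \label{eq:UV}
\end{equation}
Since neither $U$ nor $V$ is constant, both $\alpha$ and $\beta$ are non-zero.

\emph{Step 2: dilating $U$.} Take $t$ so close to $1$ that $w_t\in N$ and
$\psi_1(w_t)\ne0$. Fix $z>0$ and $0<\theta<1$. For small $\varepsilon$,
consider the probability densities
\[
 p=\Big[\frac{\theta}{\varepsilon},\frac{1-\theta}{1-\varepsilon}\Big],\qquad
 q=[z,z_\varepsilon],\qquad\text{where }
 z_\varepsilon=\frac{1-\varepsilon z}{1-\varepsilon}.
\]
They satisfy
\[
 \<pU(tq)\>=\theta U(tz)+(1-\theta)U(tz_\varepsilon),\quad
 \<V(tq)\>=\varepsilon V(tz)+(1-\varepsilon)V(tz_\varepsilon).
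\]
Apply Lemma~\ref{lem:key} and let $\varepsilon\to0$, so that
$z_\varepsilon\to1$. For all small $\theta$ the limit points on both sides lie
in $N$, and continuity yields
\begin{multline*}
 \psi\big(\theta U(tz)+(1-\theta)U(t),\,V(t)/t\big)\\
 =k(t)\,\psi\big(\theta U(z)+(1-\theta)U(1),\,V(1)\big)+b(t).
\end{multline*}
Differentiate in $\theta$ and let $\theta\to0$. The result is
\begin{equation}
 \psi_1(w_t)\{U(tz)-U(t)\}=k(t)\,\alpha\,\{U(z)-U(1)\}\qquad(z>0).
 \label{eq:U}
\end{equation}

\emph{Step 3: Cauchy's equation.} By \eqref{eq:U}, for each $t$ near $1$ there
is a number $\lambda(t)$ such that
\[
 U'(tz)=\lambda(t)U'(z)\qquad(z>0).
\]
This property passes from $t$ to $t^n$ by iteration, so it holds for every
$t>0$. Taking $z=1$ shows that $U'(1)\ne0$, because $U$ is not constant, and
that $\lambda=U'/U'(1)$. Hence $\lambda$ is continuous and multiplicative. By
(C) and \eqref{eq:UV}, there is a real $\gamma$ with
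\[
 U'(z)=U'(1)z^{\gamma-1},\qquad V'(z)=-\frac{\alpha}{\beta}\,U'(1)z^\gamma .
\]
The finite limit of $V'$ at $0$ forces $\gamma\ge0$. Integrating, and using
$V(z)\to0$ as $z\searrow0$, gives the power case if $\gamma>0$ and the
logarithmic case if $\gamma=0$.
\end{proof}

\subsection{The outer function $\psi$}
\label{app:psi}

\subsubsection{The logarithmic case}

\begin{proof}[Proof of Theorem~\ref{thm:psi}, case 1]
On $\Pc\times\Pc$ we have $S=\xi(H)$, where $H(p,q)=1-\<p\log q\>$ is the KL
score and $\xi(x)=\psi(x+c-1,1)$. Let $q$ equal $1+\delta$ on one half of $Q$,
$1-\delta$ on the other half, and $0$ outside $Q$. As $\delta$ runs over
$(0,1)$, the number $r=-\<u\log q\>=-\frac12\log(1-\delta^2)$ takes every
positive value. By \eqref{eq:dil},
\[
 \xi(1-\log t+r)-\xi(1-\log t)=D(u_t,q_t)=k(t)D(u,q)>0 .
\]
Since $t>0$ and $r>0$ are arbitrary, $\xi$ is defined and strictly increasing
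on all of $\Rbb$.
\end{proof}

\subsubsection{The power case}

\begin{proof}[Proof of Theorem~\ref{thm:psi}, case 2]
Shift the first argument of $\psi$ by $c$, so that
$S(p,g)=\psi(\<pg^\gamma\>,\<g^{1+\gamma}\>)$ for $p\in\Pc$ and $g\in\Fc$.

\emph{Step 1: dilating $\psi$.} Every pair $x\ge0$, $y>0$ has the form
$(\<pq^\gamma\>,\<q^{1+\gamma}\>)$ with $p,q\in\Pc$ and $p=0$ outside $Q$. To
see this, put $a=x^{1/\gamma}$ and take $A\subset Q$ of measure
$\varepsilon>0$, where $\varepsilon a<1$ and $\varepsilon a^{1+\gamma}<y$. Then
use $p=1_A/\varepsilon$ and $q=a1_A+r1_B$, where $B$ is disjoint from $A$ and
\[
 r^\gamma=\frac{y-\varepsilon a^{1+\gamma}}{1-\varepsilon a},\qquad
 m(B)=\frac{1-\varepsilon a}{r}.
\]
Lemma~\ref{lem:key}, with $\tau=t^\gamma$, therefore gives numbers
$\kappa(\tau)>0$ and $\rho(\tau)$ such that
\begin{equation}
 \psi(\tau x,\tau y)=\kappa(\tau)\psi(x,y)+\rho(\tau)
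 \qquad(x\ge0,\ y>0,\ \tau>0).
 \label{eq:psi}
\end{equation}

\emph{Step 2: the entropy.} Put $E(x)=\psi(x,x)$ for $x>0$. Let $p$ and $q$ be
uniform on sets of measures $x^{-1/\gamma}$ and $y^{-1/\gamma}$, so that
$S(p,p)=E(x)$. If the sets are disjoint, then $S(p,q)=\psi(0,y)$. If $x>y$ and
the first set lies inside the second, then $S(p,q)=E(y)$. In both cases
$S(p,q)>S(p,p)$. Hence $E$ is bounded above by $\psi(0,1)$ and is strictly
decreasing. An increasing affine transformation of the values of $\psi$ affects
neither the assertion nor the form of \eqref{eq:psi}, so we may assume
\[
 \sup E=0,\qquad E(1)=-1,\qquad\text{and thus}\quad\psi(0,1)\ge0 .
\]

\emph{Step 3: Cauchy's equation.} On the diagonal, \eqref{eq:psi} reads
$E(\tau y)=\kappa(\tau)E(y)+\rho(\tau)$. Taking the supremum over $y$ gives
$\rho=0$, and then $y=1$ gives $\kappa=-E$. So $\kappa$ is strictly increasing
and multiplicative, and (C) gives $\kappa(\tau)=\tau^s$ with $s>0$. Let
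$\xi(v)=\operatorname{sign}(v)|v|^s$, an increasing bijection of $\Rbb$, and
let $\phi(z)=\xi^{-1}(\psi(z,1))$. By \eqref{eq:psi},
\[
 \psi(x,y)=y^s\psi(x/y,1)=\xi\big(y\,\phi(x/y)\big).
\]
It remains to check \eqref{eq:phi}. Step~2 gives $\phi(1)=-1$ and
$\phi(0)\ge0$. For $z>0$,
\[
 \xi\big(z^{-1-\gamma}\phi(z)\big)=S(u,u/z)\ge S(u,u)=\xi(-1),
\]
that is, $\phi(z)\ge-z^{1+\gamma}$. Thus $\phi$ defines a H\"older score $H$,
and $S=\xi(H)$ on $\Pc\times\Pc$.
\end{proof}

\end{document}
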